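\documentclass[12pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rank}{\mathrm{rank}}

\title[Isomorphism versus commensurability via triviality]{Isomorphism versus commensurability via the triviality problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arzhantseva, Lafont and Minasyan showed that, for classes of finitely presented groups, either one of the isomorphism and commensurability problems can be solvable while the other is not. We deduce both of their theorems directly from the unsolvability of the triviality problem, using only textbook properties of free groups and free products.
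\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give short proofs of the following two theorems of Arzhantseva, Lafont and Minasyan \cite{ALM}.

\begin{theorem}\label{thm:1}
For some recursively enumerable class $\mathcal C_1$ of finite group presentations, the word problem is uniformly solvable, the isomorphism problem is solvable, and the commensurability problem is unsolvable.
\end{theorem}

\begin{theorem}\label{thm:2}
For some recursively enumerable class $\mathcal C_2$ of finite group presentations, the commensurability problem is solvable and the isomorphism problem is unsolvable.
\end{theorem}

Here two groups are \emph{commensurable} if a finite index subgroup of one is isomorphic to a finite index subgroup of the other. To \emph{solve} the isomorphism or commensurability problem for a class is to give an algorithm which answers the corresponding question for every pair of presentations in the class. The word problem is \emph{uniformly solvable} if a single algorithm, given a presentation in the class and a word in its generators, tells whether the word represents the identity.

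The proofs in \cite{ALM} use mapping tori of groups without finite quotients. These groups are built from quotients of P.~Hall's center-by-metabelian group, using the embedding theorems of Higman and Clapham, finitely presented infinite simple groups, and an embedding theorem for relatively hyperbolic groups. We need none of these tools. Fix an effective list of all finite presentations with at least one generator, and let $Q_1,Q_2,\dots$ be the groups they define. Our only source of undecidability is the classical theorem of Adian and Rabin \cite{Adian,Rabin}:
\begin{equation}\label{eq:AR}
\text{the set } \{\,n \mid Q_n \text{ is trivial}\,\} \text{ is not recursive.}
\end{equation}

Theorem \ref{thm:2} comes from one observation: $Q_n*Q_n*\Z$ always has index two in $Q_n*\Z$, yet the two groups are isomorphic only when $Q_n$ is trivial. A direct factor $\Z^{2n}$ then separates the commensurability classes for different $n$. This proof, given in Section \ref{sec:proofs}, does not depend on Sections \ref{sec:semi} and \ref{sec:triv}.

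For Theorem \ref{thm:1} we encode $Q_n$ in an action of a free group on $\Z^4$, by means of Mihailova's subgroup of a product of two free groups \cite{Mih}. The resulting semidirect product has solvable word problem whatever $Q_n$ is. Such groups were used for the conjugacy problem by Bogopolski, Martino and Ventura \cite{BMV}. The work closest to ours is that of Levitt \cite{Lev}, who proved that their isomorphism problem is unsolvable, and who credits Zimmermann with an earlier, similar result. We show that the construction also handles commensurability. Two further devices are borrowed from \cite{ALM}: labelling groups by finite cyclic direct factors, and detecting triviality through free products (used there for a different purpose).

We shall use the following standard facts; see \cite{LS,MKS}.
\begin{itemize}
\item[(F1)] A non-abelian free group has no non-trivial abelian normal subgroup, its finite index subgroups are non-abelian free, and each of its non-abelian subgroups has trivial centralizer.
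\item[(F2)] In $A*B$, the centralizer of a non-trivial element of a factor lies in that factor. If $A$ and $B$ are non-trivial, then $A*B$ is infinite and has trivial center.
\item[(F3)] If $A_0$ has index two in $A$, then $A_0*B*B$ embeds in $A*B$ with index two. (In a wedge of complexes for $A$ and $B$, take the double cover of the first corresponding to $A_0$, and attach a copy of the second at each lift of the base point.)
\item[(F4)] (Grushko--Neumann) For finitely generated groups, $\rank(A*B)=\rank(A)+\rank(B)$, where $\rank$ is the least number of generators.
\item[(F5)] (Sanov) The matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group. Hence so do the matrices $a^iba^{-i}$, $i\geqslant 1$.
\end{itemize}

In the last section, which is not needed for the two theorems, we show that the class in Theorem \ref{thm:2} can also be chosen to have uniformly solvable word problem.

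\section{Semidirect products of $\Z^4$ with free groups}\label{sec:semi}

Let $S=(s_1,\dots,s_k)$, $k\geqslant 2$, be a tuple of matrices in $\GL_4(\Z)$, and let $\langle S\rangle$ be the subgroup they generate. Let $F_k$ be free on $t_1,\dots,t_k$, and define $\rho\colon F_k\twoheadrightarrow\langle S\rangle$ by $t_i\mapsto s_i$. Put
$$\Gamma(S):=\Z^4\rtimes_\rho F_k,\qquad (v,w)(v',w'):=(v+\rho(w)v',\,ww').$$
This group is torsion-free, since $\Z^4$ and $F_k$ are. It has a finite presentation computable from $S$: the generators are the $t_i$ and the standard basis $e_1,\dots,e_4$ of $\Z^4$, and the relations say that the $e_j$ commute and that $t_ie_jt_i^{-1}=s_i(e_j)$. The multiplication rule evaluates any word in these generators as a pair consisting of a vector and a reduced word. This solves the word problem in $\Gamma(S)$, uniformly in $S$.

The first lemma below is an argument from \cite{Lev}. The second adapts another argument from that paper to finite index subgroups.

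\begin{lemma}\label{lem:basis}
If $u_1,\dots,u_l\in\langle S\rangle$, then $\Gamma(S,u_1,\dots,u_l)\cong\Gamma(S,I,\dots,I)$, where the identity matrix $I$ is repeated $l$ times.
\end{lemma}

\begin{proof}
Choose $w_j\in F_k$ with $\rho(w_j)=u_j$. In $\Gamma(S,u_1,\dots,u_l)$, the elements
$$t_1,\ \dots,\ t_k,\ t_{k+1}w_1^{-1},\ \dots,\ t_{k+l}w_l^{-1}$$
form a free basis of $F_{k+l}$, and they act on $\Z^4$ as $s_1,\dots,s_k,I,\dots,I$.
\end{proof}

\begin{lemma}\label{lem:image}
If $\Gamma(S)$ and $\Gamma(S')$ are commensurable, then so are $\langle S\rangle$ and $\langle S'\rangle$.
\end{lemma}

\begin{proof}
Let $H$ have finite index in $\Gamma(S)$, and put $L:=H\cap\Z^4$. Then $H/L$ is a finite index subgroup of $F_k$. By (F1), $L$ is the largest abelian normal subgroup of $H$, so the quotient of $H$ by the centralizer $C_H(L)$ is an isomorphism invariant of $H$.

An element $(v,w)\in H$ acts on $L$ by conjugation as the matrix $\rho(w)$. Since $L$ spans $\mathbb Q^4$, this action is trivial exactly when $\rho(w)=I$. Thus $H/C_H(L)\cong\rho(H/L)$, which has finite index in $\langle S\rangle$. If $H$ also embeds in $\Gamma(S')$ with finite index, then likewise $H/C_H(L)$ embeds in $\langle S'\rangle$ with finite index.
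\end{proof}

\section{The triviality problem and subgroups of $F\times F$}\label{sec:triv}

Let $Q=\langle X\mid R\rangle$ be a finite presentation with $|X|\geqslant 2$, and let $F$ be the free group on $X$. \emph{Mihailova's subgroup} is
\begin{equation}\label{eq:M}
M:=\big\langle\,\{(x,x)\mid x\in X\}\cup\{(r,1)\mid r\in R\}\,\big\rangle\leqslant F\times F.
\end{equation}
Part (i) of the next lemma underlies Miller's treatment of the generation problem in $F\times F$ \cite{Mil}. Part (ii) is an elementary substitute for Grunewald's result on the non-finite presentability of such subgroups \cite{Gru}.

\begin{lemma}\label{lem:M}
{\rm (i)} If $Q$ is trivial, then $M=F\times F$.

{\rm (ii)} If $M$ is commensurable with $F\times F$, then $Q$ is finite.
\end{lemma}

\begin{proof}
(i) For all $f\in F$ and $r\in R$, the group $M$ contains $(f,f)$, and hence $(frf^{-1},1)$. As $Q$ is trivial, the latter elements generate $F\times\{1\}$. Together with the diagonal they generate $F\times F$.

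(ii) Let $p_1,p_2\colon M\to F$ be the coordinate projections, and let $\pi\colon F\to Q$ be the quotient map. The maps $\pi p_1$ and $\pi p_2$ agree on the generators of $M$, so they are the same homomorphism $\theta\colon M\to Q$. It is onto because $M$ contains the diagonal.

A finite index subgroup of $F\times F$ contains the product of its intersections with the two factors. This product has finite index, and both intersections are non-abelian by (F1). So, by hypothesis, $M$ has a finite index subgroup which is an internal direct product $A\times B$ of two non-abelian groups.

For some $i$ the group $p_i(A)$ is non-abelian. It is centralized by $p_i(B)$, so $p_i(B)$ is trivial by (F1), and therefore $\theta(B)=\{1\}$. By symmetry $\theta(A)=\{1\}$. Thus $\ker\theta$ has finite index in $M$, and $Q$ is finite.
\end{proof}

\begin{proposition}\label{prop:pairs}
Given $n$, one can compute two tuples of matrices whose associated groups $U_n$ and $V_n$, defined as in Section \ref{sec:semi}, make the following conditions equivalent:
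\begin{itemize}
\item[(i)] $Q_n$ is trivial;
\item[(ii)] $U_n$ and $V_n$ are isomorphic;
\item[(iii)] $U_n$ and $V_n$ are commensurable.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\langle X\mid R\rangle$ be the obvious presentation of $Q:=Q_n*Q_n$, with $X=\{x_1,\dots,x_l\}$ and $l\geqslant 2$. Using (F5), embed $F$ in $\GL_2(\Z)$ by $x_i\mapsto a^iba^{-i}$, and then embed $F\times F$ in $\GL_4(\Z)$ as block diagonal matrices. Let $S$ list the generators of $M$ in \eqref{eq:M}, and put
$$U_n:=\Gamma(S,\underbrace{I,\dots,I}_{l}),\qquad V_n:=\Gamma\big(S,(x_1,1),\dots,(x_l,1)\big).$$
The first tuple generates $M$ and the second generates $F\times F$.

If (i) holds, then $\langle S\rangle=F\times F$ by Lemma \ref{lem:M}(i), and Lemma \ref{lem:basis} gives (ii). Clearly (ii) implies (iii). If (iii) holds, then $M$ is commensurable with $F\times F$ by Lemma \ref{lem:image}. So $Q_n*Q_n$ is finite by Lemma \ref{lem:M}(ii), and (F2) gives (i).
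\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Free and direct products are given their obvious presentations. Each class below is the set of terms of a computable sequence of finite presentations, so it is recursively enumerable. Given a member of the class, we can find an index for it by running through the sequence.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $C_m$ for the cyclic group of order $m$. Let $\mathcal C_1$ consist of the presentations of the groups
$$K_{2n-1}:=U_n\times C_{2n-1},\qquad K_{2n}:=V_n\times C_{2n}\qquad(n\geqslant 1).$$
\begin{description}
\item[(a)] \emph{The word problem is uniformly solvable.} This holds for the groups $\Gamma(S)$ and for the groups $C_m$, hence for their direct products.
\item[(b)] \emph{The isomorphism problem is solvable.} Since $U_n$ and $V_n$ are torsion-free, $K_m$ has exactly $m$ elements of finite order. So $K_m\cong K_{m'}$ if and only if $m=m'$.
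\item[(c)] \emph{The commensurability problem is unsolvable.} The groups $U_n$ and $V_n$ have finite index in $K_{2n-1}$ and $K_{2n}$ respectively. By Proposition \ref{prop:pairs}, the latter two groups are commensurable if and only if $Q_n$ is trivial. Now apply \eqref{eq:AR}.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\langle t\rangle$ be infinite cyclic, and let $\mathcal C_2$ consist of the presentations of the groups
$$G_n:=(Q_n*\langle t\rangle)\times\Z^{2n},\qquad G_n':=(Q_n*Q_n*\Z)\times\Z^{2n}\qquad(n\geqslant 1).$$
By (F3), applied to $\langle t^2\rangle\leqslant\langle t\rangle$, the group $G_n'$ embeds in $G_n$ with index two.
\begin{description}
\item[(a)] \emph{The commensurability problem is solvable.} A finite index subgroup $H$ of $G_n$ contains a non-trivial power of $t$. By (F2), its center satisfies
$$H\cap\Z^{2n}\leqslant Z(H)\leqslant\langle t\rangle\times\Z^{2n}.$$
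Thus $Z(H)$ is free abelian of rank $2n$ or $2n+1$, and so $H$ determines $n$. Therefore two groups from the class are commensurable if and only if they have the same subscript.
\item[(b)] \emph{The isomorphism problem is unsolvable.} If $Q_n$ is trivial, then $G_n\cong\Z^{2n+1}\cong G_n'$. Otherwise $d:=\rank(Q_n)\geqslant 1$, and by (F2) the quotients of $G_n$ and $G_n'$ by their centers are $Q_n*\Z$ and $Q_n*Q_n*\Z$. By (F4) these have different ranks, $d+1$ and $2d+1$. Hence $G_n\cong G_n'$ if and only if $Q_n$ is trivial. Now apply \eqref{eq:AR}.\qedhere
\end{description}
\end{proof}

\section{Further properties of the classes}

Our classes differ from those of \cite{ALM} in ways that the two theorems do not record. The second class in \cite{ALM} lies in a single commensurability class, whereas ours does not. On the other hand, the groups in \cite{ALM} all contain infinite simple groups, whereas those in our class $\mathcal C_1$ are linear over $\Z$. Indeed, $\Gamma(S)$ embeds in $(\Z^4\rtimes\GL_4(\Z))\times F_k$, and hence in $\GL_5(\Z)\times\GL_2(\Z)$.

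Finally, every group in the second class of \cite{ALM} has unsolvable word problem, as do some of our groups $G_n$. Proposition \ref{prop:pairs} lets us avoid this.

\begin{corollary}
The class in Theorem \ref{thm:2} can be chosen to have uniformly solvable word problem.
\end{corollary}

\begin{proof}
By (F3), both of the groups
$$D_n:=U_n*(V_n\times C_2)*(V_n\times C_2),\qquad E_n:=V_n*(U_n\times C_2)*(U_n\times C_2)$$
embed with index two in $W_n:=(U_n\times C_2)*(V_n\times C_2)$. Take the presentations of $D_n\times\Z^n$ and $E_n\times\Z^n$, $n\geqslant 1$. Normal forms in free products solve their word problems uniformly.

A finite index subgroup $H$ of $W_n\times\Z^n$ meets both $U_n$ and $V_n$ non-trivially, so $Z(H)=H\cap\Z^n\cong\Z^n$ by (F2). Hence commensurability is again decided by comparing subscripts.

If $Q_n$ is trivial, then $U_n\cong V_n$, so $D_n\times\Z^n\cong E_n\times\Z^n$. Conversely, such an isomorphism gives $D_n\cong E_n$ on factoring out the centers. An element of finite order in a free product is conjugate into a factor. So, by (F2), the centralizer of any involution is isomorphic to $V_n\times C_2$ in $D_n$, and to $U_n\times C_2$ in $E_n$. Thus $U_n$ and $V_n$ are commensurable, and $Q_n$ is trivial by Proposition \ref{prop:pairs}. By \eqref{eq:AR}, the isomorphism problem is unsolvable.
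\end{proof}

\end{document}
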